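\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\DC}{\Sigma^1_1\text{-}\mathsf{DC}}
\newcommand{\AC}{\Sigma^1_1\text{-}\mathsf{AC}}
\newcommand{\CDPB}{\mathsf{CD}\text{-}\mathsf{PB}}
\newcommand{\CDM}{\mathsf{CD}\text{-}\mathsf{M}}
\newcommand{\HYP}{\mathit{HYP}}
\newcommand{\HH}{\mathbb H}
\newcommand{\ck}{\omega_1^{ck}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Borel Equals $\Delta_1$ Beyond $\HYP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner, Weisshaar and Westrick proved that in $\HYP$ the completely determined Borel sets, the determined Borel sets and the $\Delta_1(L_{\ck})$ sets coincide. Among all $\omega$-models closed under hyperarithmetic reduction, we identify exactly those whose determined Borel sets are their $\Delta_1$ sets. For models of $\DC$, and for the reals of locally countable admissible sets, the only exceptions are the $\beta$-models. We prove the full three-way equivalence, extended to arbitrary Borel codes, in every model with a hyperarithmetic basis property. This includes the models generated by a $\Pi^1_1$-random real. We also obtain the three-way equivalence in a model of $\CDPB+\CDM$ in which $\ATR$ fails.
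\end{abstract}

\maketitle

\section{Introduction}

When arithmetic transfinite recursion is unavailable, a Borel code can leave the membership of a real undecided. Astor, Dzhafarov, Montalb\'an, Solomon and Westrick \cite{ADMSW} dealt with this by admitting only \emph{completely determined} codes, those in which every real has an evaluation map. Asking instead for a winning strategy gives the more liberal notion of a \emph{determined} code. To find out which theorems about Borel sets hold in a model, one first needs to know which sets have such codes there.

Towsner, Weisshaar and Westrick \cite[Theorem 1.3]{TWW} settled this for $\HYP$: both kinds of code give exactly the $\Delta_1(L_{\ck})$ sets. However, $\HYP$ satisfies neither $\CDPB$ nor $\CDM$, the principles that completely determined Borel sets have the property of Baire and are measurable \cite{ADMSW,Westrick}. So it cannot be used to test the reach of category or measure arguments. Here we ask how far the characterization extends.

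A \emph{hyperarithmetic ideal} is a nonempty $M\subseteq 2^\omega$ closed under join and hyperarithmetic reduction. Every $\omega$-model of a theory of hyperarithmetic analysis is one. The hereditarily countable sets coded in $M$ form the transitive set
\[\HH(M)=\bigcup_{X\in M}\HH_X,\qquad\text{where }\HH_X=L_{\omega_1^X}[X].\]
Thus $\HH(\HYP)=L_{\ck}$, and every locally countable admissible set containing $\omega$ has the form $\HH(M)$. We compare three conditions on a set $A\subseteq M$.
\begin{itemize}
\item[(CD)] $A$ has a completely determined Borel code in $M$.
\item[(D)] $A$ has a determined Borel code in $M$.
\item[($\Delta$)] $A$ is $\Delta_1(\HH(M))$.
\end{itemize}

Our first result gives the exact range of the equivalence between the last two. A \emph{pseudo-ordinal} of $M$ is an ill-founded linear order in $M$ with no descending sequence in $M$. The ideals without one are the $\beta$-models.

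\begin{theorem}\label{thm:range}
Let $M$ be a hyperarithmetic ideal. Then \textup{(D)} and $(\Delta)$ are equivalent for all $A\subseteq M$ if and only if $M$ has a pseudo-ordinal whose well-founded part either is $\Sigma^1_1$ in $M$ or fails to be $\Pi^1_1$ in $M$.

If $M\models\DC$, or if $\HH(M)$ is admissible, then they are equivalent if and only if $M$ is not a $\beta$-model.
\end{theorem}

Under $\ATR$ every code is completely determined. So all three conditions agree in any $\omega$-model of $\ATR+\DC$, for instance of full second order arithmetic, which is not a $\beta$-model.

Our second result recovers (CD) below $\ATR$, and it describes all Borel codes, determined or not. Let $|T|_i$ be the set of reals which have an evaluation map of value $i$ in $T$, and let $\|T\|_i$ be the set of reals which have a winning strategy of value $i$. Say that $M$ has the \emph{basis property} if there is $Z\in M$ such that each tree $S\in M$ with a path in $M$ has a path in $\HYP(S\oplus Z)$. By K\"onig's lemma, this holds whenever every function in $M$ is majorized by one in $\HYP(Z)$. Call $A\subseteq M$ \emph{locally $\Sigma_1$} if $A=\{X\in M:\HH_{X\oplus Z}\models\phi(X,Z)\}$ for some $Z\in M$ and some $\Sigma_1$ formula $\phi$. In $\HYP$ this again just means $\Sigma_1(L_{\ck})$.

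\begin{theorem}\label{thm:basis}
Let $M$ be a hyperarithmetic ideal with the basis property. For any $A_0,A_1\subseteq M$, the following are equivalent.
\begin{enumerate}
\item Some Borel code $T$ of $M$ has $|T|_0=A_0$ and $|T|_1=A_1$.
\item Some Borel code $T$ of $M$ has $\|T\|_0=A_0$ and $\|T\|_1=A_1$.
\item $A_0$ and $A_1$ are disjoint and $\Sigma_1(\HH(M))$.
\item $A_0$ and $A_1$ are disjoint and locally $\Sigma_1$.
\end{enumerate}
In particular \textup{(CD)}, \textup{(D)} and $(\Delta)$ are equivalent. Conversely, every hyperarithmetic ideal in which \textup{(3)} implies \textup{(4)} has the basis property.
\end{theorem}

The theorem of \cite{TWW} is the case where $M=\HYP$ and $A_0\cup A_1=M$. If we replace $\Sigma_1$ by $\Sigma^1_1$, we can also dispense with hyperarithmetic closure and with standard integers.

\begin{theorem}\label{thm:formal}
Let $M$ be any model of $\ACA$.
\begin{enumerate}
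\item The determined Borel sets of $M$ are exactly its $\Delta^1_1$ sets.
\item Suppose that in $M$ there are a set $Z$ and a well-order $W$ such that every function is majorized by one computable from a jump hierarchy over $Z$ along a proper initial segment of $W$. Then for any disjoint $\Sigma^1_1$ sets $A_0,A_1$ there is a code $T$ with $|T|_i=\|T\|_i=A_i$ for $i=0,1$.
\end{enumerate}
\end{theorem}

The characterization is now available in the presence of measure and category.

\begin{theorem}\label{thm:models}
\leavevmode
\begin{enumerate}
\item There is an $\omega$-model of $\ACA+\CDM$ with the basis property. It has an infinite maximal almost disjoint family which is completely determined Borel.
\item There is an $\omega$-model of $\CDPB+\CDM+\neg\ATR$ in which \textup{(CD)}, \textup{(D)} and $(\Delta)$ are equivalent.
\end{enumerate}
\end{theorem}

So $\CDM$ does not prove even the completely determined Borel case of Mathias' theorem \cite{Mathias} that no infinite maximal almost disjoint family is analytic.

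Examples in Section \ref{sec:limits} show that neither (D)$\Leftrightarrow(\Delta)$ nor (CD)$\Leftrightarrow$(D) follows merely from $M$ not being a $\beta$-model. For the second equivalence our conditions are sufficient but not necessary. In particular we do not decide it for the model of $\CDPB$ built from Cohen reals in \cite{ADMSW}.

Theorem \ref{thm:formal}(1) comes from reading Lusin's proof of the separation theorem as a game. That proof is formalized in $\ATR$ in \cite[Section V.3]{Simpson}, and Montalb\'an \cite{Montalban} related determined games to $\Delta^1_1$ sets of integers. The idea of making the high part of an ill-founded code trivial once an answer has been found is that of the decorated trees of \cite{ADMSW,TWW}.

After the preliminaries in Section \ref{sec:prelim}, Section \ref{sec:freeze} develops a substitute for decoration which works in $\ACA$ and also controls winning strategies. The first three theorems are proved in Section \ref{sec:char}, and the models are built in Section \ref{sec:app}.

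\section{Preliminaries}\label{sec:prelim}

Our references are \cite{Simpson} for second order arithmetic, \cite{Sacks} for hyperarithmetic theory and \cite{Barwise} for admissible sets. Definability in $M$ or over $\HH(M)$ always allows parameters. For a real $Z$, the classes $\Delta^1_1(Z)$ and $\Pi^1_1(Z)$ have their real-world meaning. We write $\varphi_e$ for the $e$th Turing functional, and $T_\sigma=\{\tau:\sigma\tau\in T\}$.

We often use the normal form theorem, which is provable in $\ACA$. If $\psi(X,U)$ is arithmetic with set parameter $P$, there is a tree, uniformly computable from $X\oplus P$, which has a path exactly when $\exists U\,\psi(X,U)$. Each of its paths computes such a \emph{witness} $U$.

\begin{definition}
Work in a model of $\ACA$. A \emph{Borel code} is a nonempty tree $T\subseteq\mathbb N^{<\mathbb N}$ with no path, whose leaves are labeled by clopen subsets of $2^{\mathbb N}$ and whose other nodes are labeled as unions or intersections. A \emph{winning strategy} for $X$ in $T$ is a partial map $f$ from $T$ to $\{0,1\}$, defined at the root, such that for all $\sigma\in\dom f$:
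\begin{itemize}
\item if $\sigma$ is a leaf, then $f(\sigma)=1$ exactly when $X$ belongs to its label;
\item if $\sigma$ is a union with $f(\sigma)=1$, or an intersection with $f(\sigma)=0$, then $f$ takes the value $f(\sigma)$ at some child of $\sigma$;
\item in the remaining cases, $f$ takes the value $f(\sigma)$ at every child of $\sigma$.
\end{itemize}
The \emph{value} of $f$ is its value at the root. An \emph{evaluation map} is a winning strategy defined on all of $T$. We call $T$ a \emph{completely determined} code for $A$ if $|T|_1=A$ and $|T|_0$ is the complement of $A$. It is a \emph{determined} code for $A$ if the same holds of $\|T\|_1$ and $\|T\|_0$.
\end{definition}

If two strategies for $X$ take opposite values at a node, they do so at one of its children, and repeating this produces a path. Hence $\|T\|_0\cap\|T\|_1=\emptyset$, and evaluation maps are unique. The sets $|T|_i\subseteq\|T\|_i$ are $\Sigma^1_1$ in the model.

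For a linear order $W$, put $W\res a=\{b:b<_Wa\}$. For $Y\subseteq W\times\mathbb N$, let $Y_a$ be the $a$th column of $Y$, and let $Y_{<a}=Y\cap((W\res a)\times\mathbb N)$. A \emph{jump hierarchy over $Z$ along $W$} is a set $H$ with $H_a=(Z\oplus H_{<a})'$ for all $a\in W$. For hyperarithmetic ideals, $N\sqsubseteq M$ means that $N\subseteq M$ and each tree in $N$ with a path in $M$ has one in $N$.

We use the following standard facts; see \cite{Barwise,Harrison,Kechris,Sacks}.
\begin{enumerate}
\item[(F1)] $\HH_X$ is the least admissible set containing $\omega$ and $X$. Its reals form the model $\HYP(X)$ of $\AC$. Each of its elements is countable in it. With each well-founded relation it contains the rank function and the transitive collapse. By the Spector--Gandy theorem, the locally $\Sigma_1$ subsets of $M$ are the intersections with $M$ of the $\Pi^1_1(Z)$ sets, $Z\in M$.
\item[(F2)] For each $Z$ there is an ill-founded $Z$-computable linear order with no descending sequence in $\HYP(Z)$, called a \emph{Harrison order} for $Z$. If $W\le_TZ$ has well-founded part $I$ of type $\omega_1^Z$, then $\HYP(Z)$ consists of the sets computable from the jump hierarchies over $Z$ along $W\res a$, for $a\in I$.
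\item[(F3)] If $\omega_1^{Z\oplus X}=\omega_1^Z$, each member of $\HYP(Z\oplus X)$ is $\Phi(X)$ for a total $\Delta^1_1(Z)$ function $\Phi$. A $\Delta^1_1(Z)$ set which is nonmeager or has positive measure meets $\HYP(Z)$. For a uniformly $\Delta^1_1(Z)$ sequence of sets, $\HYP(Z)$ contains the sequence of their measures, sequences of open covers approximating them in measure, and a sequence of codes witnessing their property of Baire.
\end{enumerate}

Call $G$ \emph{generic} over $Z$ if $\omega_1^{Z\oplus G}=\omega_1^Z$ and $G$ lies in no meager $\Delta^1_1(Z)$ set. Define \emph{random} in the same way with null sets; this is $\Pi^1_1$-randomness. Comeager many reals are generic over $Z$ and almost all are random. In both cases
\[\HYP(Z)\sqsubseteq\HYP(Z\oplus G),\]
as one sees by applying (F3) to the set of $X$ for which $\Phi(X)$ is a path through a given tree.

\begin{lemma}\label{lem:type}
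Let $W$ be a pseudo-ordinal of a hyperarithmetic ideal $M$, with well-founded part $I$. Then $I$ has order type $\omega_1^Y$ for every $Y\in M$ computing $W$.
\end{lemma}
\begin{proof}
The proper initial segments of $I$ are $Y$-computable, so the type is at most $\omega_1^Y$. If it were smaller, $I$ would lie in $\HYP(Y)\subseteq M$. But $I\oplus W$ computes a descending sequence.
\end{proof}

\section{Freezing Recursions}\label{sec:freeze}

A transfinite search which succeeds at some stage can be continued along the rest of the well-order by writing nothing. The whole recursion then exists as soon as its active part does. We turn such recursions into Borel codes.

In this section we work in a model of $\ACA$. Fix a set $P$ and a $P$-computable well-order $W$. All formulas have $P$ as their only set parameter. Given an arithmetic formula $\theta$, a \emph{run on $X$} is a set $Y\subseteq W\times\mathbb N$ such that
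\[Y_a=\{n:\theta(n,a,Y_{<a},X)\}\quad\text{for all }a\in W.\]

\begin{lemma}\label{lem:unfold}
For arithmetic $\theta$ and $\chi$ there is a Borel code $T$ such that, whenever $X$ has a run $Y$, it has an evaluation map whose value is the truth value of $\chi(Y)$. The code is computable from $P$, uniformly in the number parameters of $\theta$ and $\chi$.
\end{lemma}
\begin{proof}
Write $\theta$, $\neg\theta$ and $\chi$ with negations only on atomic formulas, and add a top element $\infty$ to $W$. A \emph{claim} is a pair $(a,\psi)$, where $a\in W\cup\{\infty\}$ and $\psi$ is a numerical instance of a subformula of one of these three formulas. Claims are given labels and successors as follows.
\begin{itemize}
\item A disjunction or existential formula is a union, and a conjunction or universal formula is an intersection. The successors are the immediate subformula instances, with the same $a$.
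\item A literal not mentioning $Y$ is a leaf, labeled by the clopen set of those $X$ which satisfy it.
\item A literal $t\in Y$, where $t$ denotes a pair $(b,n)$ with $b\in W$ and $b<a$, is a union with the single successor $(b,\theta(n,b,Y,X))$. For other $t$ it is a leaf labeled $\emptyset$. Literals $t\notin Y$ are treated likewise, using $\neg\theta$ and $2^{\mathbb N}$.
\end{itemize}
Let $T$ be the tree of finite sequences of successive claims starting from $(\infty,\chi)$. Along a path, the first coordinate would drop at intervals bounded by the depth of our formulas. So $T$ has no path.

Given a run $Y$, assign to each node ending in $(a,\psi)$ the truth value of $\psi(Y_{<a},X)$. This map exists by arithmetic comprehension, as there are finitely many subformulas. It respects the third clause because $Y$ is a run, and it clearly respects the other two.
\end{proof}

Now fix sets $B_X$, uniformly computable from $X\oplus P$. Say that $X$ \emph{reaches} a set $U$ at $a\in W$ if the jump hierarchy $H$ over $B_X$ along $W\res a$ exists and $U\le_T(X\oplus P\oplus H)'$. The next proof uses a form of Rosser's trick to exclude unwanted strategies.

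\begin{theorem}\label{thm:search}
Let $A_i=\{X:\exists U\,\psi_i(X,U)\}$, $i=0,1$, be disjoint, with $\psi_i$ arithmetic. There is a $P$-computable Borel code $T$ such that:
\begin{enumerate}
\item if $X$ reaches a witness for $\psi_i$, then $X\in|T|_i$;
\item if $X$ reaches a winning strategy for $X$ in $T$, then $X\in A_0\cup A_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We describe a recursion with a number parameter $e$. Its columns have the form $Y_a=H_a\oplus V_a$, and we say that stage $a$ gives \emph{verdict} $i$ if $V_a=\{i\}$. If an earlier stage has given a verdict, put $Y_a=\emptyset$. Otherwise put $H_a=(B_X\oplus H_{<a})'$ and examine the sets computable from $(X\oplus P\oplus H_{<a})'$.
\begin{itemize}
\item If one is a witness for $\psi_i$, give verdict $i$.
\item Failing that, if one is a winning strategy for $X$ in the labeled tree $\varphi_e^P$, take the one of least index and give the verdict opposite to its value.
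\item If neither applies, put $V_a=\emptyset$.
\end{itemize}
These instructions are arithmetic. Let $\chi$ say that some stage gives verdict $1$, and let $T^e$ be the code from Lemma \ref{lem:unfold}. By the recursion theorem, fix $e$ with $\varphi_e^P=T^e$, and call this code $T$.

Suppose that $X$ reaches, at $a$, a witness for one of the $\psi_i$ or a winning strategy in $T$. The set of $b\le a$ at which it does so is arithmetic in $X$, $P$ and the hierarchy along $W\res a$. Let $b$ be its least element. Then the run on $X$ exists: its columns up to $b$ are arithmetic in the same data, stage $b$ gives a verdict, and all later columns are empty. So $X$ has an evaluation map whose value is this verdict.

The verdict cannot come from the second instruction, since $X$ would then have winning strategies of both values. Hence it is the unique $i$ with $X\in A_i$. This proves both assertions.
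\end{proof}

Suppose that every $X\oplus P$-computable tree with a path has a path reached by $X$, for all $X$. By the normal form theorem, (1) and (2) then give $A_i\subseteq|T|_i\subseteq\|T\|_i\subseteq A_0\cup A_1$. As $\|T\|_0$ and $\|T\|_1$ are disjoint, we conclude that
\begin{equation}\label{eq:exact}
|T|_i=\|T\|_i=A_i\qquad(i=0,1).
\end{equation}

We will usually work in a hyperarithmetic ideal, with $W$ a pseudo-ordinal and $B_X=X\oplus P$. In that case $X$ reaches every member of $\HYP(X\oplus P)$, by Lemma \ref{lem:type} and (F2).

\section{Characterization of Borel sets beyond $\HYP$}\label{sec:char}

We begin with the statements which hold in arbitrary models.

\begin{proof}[Proof of Theorem \ref{thm:formal}]
(1) A determined Borel set is $\Delta^1_1$ by definition. Conversely, let $A$ be $\Delta^1_1$. By the normal form theorem there are nonempty trees $S^1$ and $S^0$ on $2\times\mathbb N$ whose sets of paths project to $A$ and to its complement, respectively.

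We build a code $T$. Each union node carries a triple $(s,\sigma,\tau)$ with $(s,\sigma)\in S^1$ and $(s,\tau)\in S^0$, and the root is a union node carrying three empty strings. Such a node has a child for each $(i,m)\in2\times\mathbb N$. If $(si,\sigma m)\notin S^1$, this child is a leaf labeled $\emptyset$. Otherwise it is an intersection node with a child for each $(j,k)\in2\times\mathbb N$, namely:
\begin{itemize}
\item a leaf labeled $2^{\mathbb N}$, if $(sj,\tau k)\notin S^0$;
\item a leaf labeled $\{X:X(|s|)=i\}$, if $(sj,\tau k)\in S^0$ and $j\ne i$;
\item a union node carrying $(si,\sigma m,\tau k)$, otherwise.
\end{itemize}
A path through $T$ would give a real in both projections, so $T$ is a Borel code.

If $(X,g)$ is a path through $S^1$, assign $1$ to all nodes obtained by always choosing $(i,m)=(X(|s|),g(|s|))$ at unions. Every leaf so obtained contains $X$, so this is a winning strategy of value $1$. If $(X,g)$ is a path through $S^0$, assign $0$ to all nodes obtained by always choosing $(j,k)=(X(|s|),g(|s|))$ at intersections. No leaf so obtained contains $X$, so this is a winning strategy of value $0$.

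(2) Let $P$ be the join of $Z$, $W$ and the parameters defining $A_0,A_1$, and let $B_X=Z$. Suppose that an $X\oplus P$-computable tree has a path. That path is majorized by some $g\le_TH$, where $H$ is the jump hierarchy over $Z$ along some $W\res a$. The nodes bounded by $g$ form an infinite finitely branching tree, whose leftmost path is computable from $(X\oplus P\oplus H)'$. So $X$ reaches a path, and \eqref{eq:exact} applies.
\end{proof}

For the rest of the section $M$ is a hyperarithmetic ideal. Arithmetic formulas are $\Delta_0$ in the parameter $L_\omega$, so every set which is $\Sigma^1_1$ in $M$ is $\Sigma_1(\HH(M))$. A pseudo-ordinal provides a partial converse.

\begin{lemma}\label{lem:stages}
Let $W$ be a pseudo-ordinal of $M$ with well-founded part $I$, and let $A\subseteq M$ be $\Sigma_1(\HH(M))$. There are sets $A^a\subseteq M$, increasing with $a\in W$, such that the relation $X\in A^a$ is $\Sigma^1_1$ in $M$ and $A=\bigcup_{a\in I}A^a$.
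\end{lemma}
\begin{proof}
Let $A$ be defined by the $\Sigma_1$ formula $\phi(X,z)$. Choose a transitive $t\in\HH(M)$ containing $z$ and $\omega$, and a bijection $x\mapsto\bar x$ from $t$ to $\omega$ in $\HH(M)$. The resulting copy $C$ of $(t,\in)$ and the function $n\mapsto\bar n$ on $\omega$ lie in $M$. Put $X\in A^a$ if $M$ contains
\begin{itemize}
\item an extensional relation $E$ on $\omega$,
\item a map $\rho:\omega\to W\res a$ such that $u\mathrel Ev$ implies $\rho(u)<_W\rho(v)$, and
\item an isomorphism $j$ of $C$ onto an $E$-transitive subset of $\omega$,
\end{itemize}
such that $(\omega,E)\models\phi(x,j(\bar z))$ for some $x$ whose $E$-members are the $j(\bar n)$ with $n\in X$. This is $\Sigma^1_1$ and increasing in $a$.

If $a\in I$, such an $E$ is well-founded. Its collapse is a transitive element of $\HH(M)$ satisfying $\phi(X,z)$, so $X\in A$.

Conversely, let $X\in A$. For some $Y\in M$ computing $W$, the set $\HH_Y$ contains our bijection and a transitive $u\supseteq t\cup\{X\}$ satisfying $\phi(X,z)$. Enumerating $u$ in $\HH_Y$ gives $E$, $j$ and $x$. The rank of $u$ is less than $\omega_1^Y$, so by Lemma \ref{lem:type} it is the order type of $W\res a$ for some $a\in I$. The rank function then gives $\rho\in\HYP(Y)$.
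\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By Theorem \ref{thm:formal}(1), the question is whether every $\Delta_1(\HH(M))$ subset of $M$ is $\Delta^1_1$ in $M$.

Let $W$ be a pseudo-ordinal as in the statement, with well-founded part $I$. Let $A$ and $B=M\setminus A$ be $\Sigma_1(\HH(M))$, and take $A^a$ and $B^a$ from Lemma \ref{lem:stages}. If $I$ is $\Sigma^1_1$ in $M$, then so are $A=\bigcup_{a\in I}A^a$ and $B=\bigcup_{a\in I}B^a$. Suppose instead that $I$ is not $\Pi^1_1$ in $M$. The set
\[\{a\in W:A^a\cap B^a=\emptyset\}\]
is $\Pi^1_1$ in $M$ and includes $I$, so it contains some $a\notin I$. Then $A^a\supseteq A$ and $B^a\supseteq B$ are disjoint. Hence $A=A^a$ and $B=B^a$, and $A$ is $\Delta^1_1$ in $M$.

For necessity, note that true well-foundedness is $\Sigma_1(\HH(M))$, being witnessed by rank functions. If $M$ is a $\beta$-model, the set of well-orders in $M$ is therefore $\Delta_1(\HH(M))$. But $\ACA$ proves that the class of well-orders is not $\Sigma^1_1$ \cite[Theorem V.1.9]{Simpson}. In the remaining case, $M$ has a pseudo-ordinal whose well-founded part $I$ is $\Pi^1_1$ but not $\Sigma^1_1$ in $M$. Then $\{\{a\}:a\in I\}$ is $\Delta_1(\HH(M))$ and is not $\Sigma^1_1$ in $M$.

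For the last assertion, suppose that the well-founded part $I$ of a pseudo-ordinal $W$ is $\Pi^1_1$ in $M$. Then $W\setminus I$ is a nonempty $\Sigma^1_1$ set with no least element, so $\DC$ would give a descending sequence in $M$. If $\HH(M)$ were admissible, $\Delta_1$ separation would give $I\in M$, and again a descending sequence. So under either hypothesis every pseudo-ordinal is as required.
\end{proof}

\begin{lemma}\label{lem:submodel}
Suppose that $\HYP(Z)\sqsubseteq M$, and let $W$ be a Harrison order for $Z$. Then $W$ is a pseudo-ordinal of $M$, every $\Sigma_1(\HH(M))$ subset of $M$ is $\Sigma^1_1$ in $M$, and $\ATR$ fails in $M$.
\end{lemma}
\begin{proof}
The first claim is immediate. Let $I$ be the well-founded part of $W$. For $a\in I$, the jump hierarchy over $Z$ along $W\res a$ lies in $M$. If $M$ had such a hierarchy for some $a\notin I$, then so would $\HYP(Z)$. By Lemma \ref{lem:type} and (F2), that hierarchy would compute every member of $\HYP(Z)$, including its own jump. So $\ATR$ fails and $I$ is $\Sigma^1_1$ in $M$. Now apply Lemma \ref{lem:stages}.
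\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Each of (1) and (2) implies (3), because the sets involved are disjoint and $\Sigma^1_1$ in $M$. Also (4) implies (3), by (F1) and because well-foundedness is $\Sigma_1(\HH(M))$.

Assume (3), and let $Z$ witness the basis property. Then $\HYP(Z)\sqsubseteq M$. By Lemma \ref{lem:submodel}, $M$ has a pseudo-ordinal $W\le_TZ$, and $A_0,A_1$ have $\Sigma^1_1$ definitions in $M$ with some parameter $P\ge_TZ$. For $X\in M$, every $X\oplus P$-computable tree with a path in $M$ has one in $\HYP(X\oplus P)$. So $X\in A_i$ exactly when there is a witness in $\HH_{X\oplus P}$, which gives (4). With $B_X=X\oplus P$, all these paths are reached by $X$, so \eqref{eq:exact} gives (1) and (2).

Conversely, suppose that (3) implies (4) in $M$. The set of trees in $M$ with a path in $M$ is then the intersection of $M$ with a $\Pi^1_1(Z)$ set, for some $Z\in M$. If $S$ is such a tree, then $\{\sigma:S_\sigma\text{ has a path in }M\}$ is a nonempty $\Pi^1_1(S\oplus Z)$ subtree without leaves. By $\Pi^1_1$ uniformization, some partial function with $\Pi^1_1(S\oplus Z)$ graph chooses a child in this subtree for each of its nodes. Iterating it gives a path. This path is a total function with $\Pi^1_1(S\oplus Z)$ graph, so it lies in $\HYP(S\oplus Z)$.
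\end{proof}

\section{Applications}\label{sec:app}

Recall the two regularity principles from \cite{ADMSW,Westrick}. For each completely determined Borel set $A$, the principle $\CDM$ provides sequences of open sets $U_n\supseteq A$ and $V_n\supseteq2^\omega\setminus A$ with $\mu(U_n\cap V_n)<2^{-n}$. The principle $\CDPB$ provides disjoint open sets $U,V$ with dense union and a sequence of dense open sets $D_n$, such that within $\bigcap_nD_n$ the set $A$ includes $U$ and misses $V$. The following lemma is a variant of the model constructions in those papers.

\begin{lemma}\label{lem:regular}
Let $M$ be the union of a chain $\HYP(Z_0)\sqsubseteq\HYP(Z_1)\sqsubseteq\cdots$. If for infinitely many $n$ we have $Z_{n+1}=Z_n\oplus G$ with $G$ random over $Z_n$, then $M\models\CDM$. The same holds with ``generic'' and $\CDPB$.
\end{lemma}
\begin{proof}
Let $T$ be completely determined in $M$, and take such $n$ and $G$ with $T\in\HYP(Z_n)$. Since $\HYP(Z_{n+1})\sqsubseteq M$, every finite variant of $G$ has its evaluation map in $\HYP(Z_{n+1})$. By $\AC$ there, all these maps are computable from a single $(Z_n\oplus G)^{(\gamma)}$ with $\gamma<\omega_1^{Z_n}$.

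Let $E_i$ be the set of $X\in2^\omega$ such that $(Z_n\oplus X)^{(\gamma)}$ computes an evaluation map of value $i$ for $X$ in $T$. This set is $\Delta^1_1(Z_n)$, and $E_i\cap M\subseteq|T|_i$. The reals all of whose finite variants lie in $E_0\cup E_1$ form a $\Delta^1_1(Z_n)$ tail set containing $G$. By the zero-one laws, $E_0\cup E_1$ is conull in the random case and comeager in the generic case.

Now use (F3). In the random case, sufficiently close open covers of the complements of $E_0$ and $E_1$ witness $\CDM$ for $T$. In the generic case, take $U,V,D_k$ witnessing the property of Baire for $E_1$, with $\bigcap_kD_k\subseteq E_0\cup E_1$.
\end{proof}

\subsection{Random Reals and Almost Disjoint Families}

\begin{prop}\label{prop:random}
If $R$ is random over $\emptyset$, every hyperarithmetic ideal $M\subseteq\HYP(R)$ has the basis property. Moreover, $M$ has an infinite maximal almost disjoint family which is completely determined Borel.
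\end{prop}
\begin{proof}
It is known that every function $f\in\HYP(R)$ is majorized by a hyperarithmetic one (see \cite{KNSY}). Indeed, write $f=\Phi(R)$ with $\Phi$ total and $\Delta^1_1$, and choose $g\in\HYP$ with $\mu\{X:\Phi(X)(n)>g(n)\}<2^{-n}$. The reals lying in infinitely many of these sets form a null $\Delta^1_1$ set, so a finite variant of $g$ majorizes $f$. The basis property follows.

For the family, we effectivize the classical construction of a maximal almost disjoint family which survives random forcing (see \cite{Blass}). Let $\langle A_n:n<\omega\rangle$ be a computable partition of $\omega$ into infinite sets. Let $\langle\Phi_\alpha:\omega\le\alpha<\ck\rangle$ be an $\ck$-recursive list of codes for all total $\Delta^1_1$ functions from $2^\omega$ to $2^\omega$.

At stage $\alpha\geq\omega$, enumerate the earlier sets $A_\beta$ without repetition as $B_0,B_1,\dots$. The sets $C_n=B_n\setminus\bigcup_{k<n}B_k$ are infinite and partition $\omega$. Choose $g\in\HYP$ such that $g(n)>\min C_n$ and
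\[\mu\{X:\Phi_\alpha(X)\cap B_n\text{ is finite and not included in }[0,g(n))\}<2^{-n}.\]
Put $A_\alpha=\bigcup_n\bigl(C_n\cap[0,g(n))\bigr)$. This set is infinite and almost disjoint from each $B_n$. If all choices are $<_L$-least, this is an $\ck$-recursion, so $\mathcal A=\{A_\alpha:\alpha<\ck\}$ is $\Sigma_1(L_{\ck})$. The ordinals of $\HH(M)$ are those below $\ck$, so $\mathcal A$ is also $\Sigma_1(\HH(M))$.

Let $Y=\Phi_\alpha(R)$ be an infinite set in $M$. If $Y$ is almost disjoint from all the $B_n$ of stage $\alpha$, then $Y\cap B_n\subseteq[0,g(n))$ for almost all $n$, so $Y\setminus A_\alpha$ is finite. Thus $\mathcal A$ is maximal in $M$. It follows that $Y\in M$ lies outside $\mathcal A$ exactly when it is finite or has infinite intersection with a member of $\mathcal A$ other than itself. So $\mathcal A$ is $\Delta_1(\HH(M))$, and Theorem \ref{thm:basis} applies.
\end{proof}

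\begin{proof}[Proof of Theorem \ref{thm:models}(1)]
Choose a random $R$ each of whose columns $R_n$ is random over the join of the earlier ones; almost every real will do. As in \cite{Westrick}, let $M=\bigcup_n\HYP(R_0\oplus\dots\oplus R_n)$. Apply Lemma \ref{lem:regular} and Proposition \ref{prop:random}.
\end{proof}

\subsection{Measure and Category Together}

We will see that $\CDPB$ rules out the basis property. But for sets defined on all of $M$ less is needed, and an omitting types construction supplies it.

\begin{proof}[Proof of Theorem \ref{thm:models}(2)]
We build a chain as in Lemma \ref{lem:regular}, starting from $Z_0=\emptyset$. At infinitely many steps we add a generic real, and at infinitely many a random real. At the other steps we attend to the arithmetic formulas $\psi(X,U)$ with parameters in the union $M$, each at some step $n$ by which its parameters lie in $\HYP(Z_n)$. At that step, ask whether there is a real $X$ such that
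\[\HYP(Z_n)\sqsubseteq\HYP(Z_n\oplus X)\quad\text{and}\quad\neg\exists U\in\HYP(Z_n\oplus X)\ \psi(X,U).\]
If so, put $Z_{n+1}=Z_n\oplus X$ for such an $X$. If not, put $Z_{n+1}=Z_n$.

By Lemma \ref{lem:regular}, $M\models\CDPB+\CDM$. Since $\HYP\sqsubseteq M$, Lemma \ref{lem:submodel} shows that $M$ has a computable pseudo-ordinal and fails $\ATR$.

Let $A$ be $\Delta_1(\HH(M))$. By the same lemma, $A$ and its complement are defined in $M$ by formulas $\exists U\,\psi_1$ and $\exists U\,\psi_0$ with $\psi_i$ arithmetic. Consider the step $n$ devoted to $\psi_0\vee\psi_1$. If a real $X$ had been added there, it would have no witness in $M$, because $\HYP(Z_{n+1})\sqsubseteq M$. So the answer was negative. Every $X\in M$ satisfies $\HYP(Z_n)\sqsubseteq\HYP(Z_n\oplus X)$, and therefore has a witness in $\HYP(Z_n\oplus X)$. Apply Theorem \ref{thm:search}(1) with $B_X=X\oplus P$, where $P$ joins $Z_n$ with the parameters. This gives a completely determined code for $A$.
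\end{proof}

\subsection{Limits of the Characterization}\label{sec:limits}

We close by checking that our hypotheses cannot simply be dropped.

\begin{prop}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item No $\omega$-model of $\CDPB$ has the basis property.
\item In some hyperarithmetic ideal which is not a $\beta$-model, $(\Delta)$ does not imply \textup{(D)}.
\item The basis property for hyperarithmetic trees alone does not suffice in Theorem \ref{thm:basis}: there is $M\sqsupseteq\HYP$ in which \textup{(D)} does not imply \textup{(CD)}.
\end{enumerate}
\end{prop}

We use Steel's tagged trees \cite{Steel}, with tags in a pseudo-ordinal as in \cite{Neeman}. Fix a computable Harrison order $W$ with no last element. Identify its well-founded part with $\ck$, call its other elements \emph{nonstandard}, and add $\infty$ on top. A \emph{tagging} is a map $p$ into $W\cup\{\infty\}$, defined on a set of nonempty strings closed under nonempty initial segments, such that:
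\begin{itemize}
\item strings of length $1$ have tag $\infty$, and no string has two children tagged $\infty$;
\item if $\tau$ is a child of $\sigma$, then $p(\tau)<p(\sigma)$ or $p(\tau)=p(\sigma)\in\{0,\infty\}$.
\end{itemize}
A \emph{condition} is a finite tagging. The total taggings form a recursively presented Polish space. A condition \emph{forces} a statement if comeager many of its total extensions satisfy it. Fix a total tagging $h$ which is generic over $\emptyset$. A $\Delta^1_1$ statement holds of $h$ exactly when some condition $p\subset h$ forces it. Forcing is $\Delta^1_1$ for any uniformly $\Delta^1_1$ family of statements.

Let $S=\{\sigma:h(\sigma)>0\}$, and let $S^i$ be the tree generated by the members of $S$ beginning with $i$. By genericity, the strings tagged $\infty$ form one path $f_i$ through each $S^i$. Any other path gives, with $h$, a descending sequence in $W$. So $f_i$ is the only path through $S^i$ in $\HYP(h)$. Also by genericity, $h(\sigma)\le\beta$ exactly when $\sigma\notin S$ or all children of $\sigma$ have tags below $\beta$. By recursion, $\min(h,\gamma)\in\HYP(S)$ for each $\gamma<\ck$.

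For finite $F\subseteq\omega$ let
\[Z_F=S\oplus\{\sigma:\sigma(0)\in F,\ h(\sigma)=\infty\}.\]
In forced statements $Z_F$ and $f_i$ are regarded as functions of the tagging. We identify $n$ with $\{0,\dots,n-1\}$. For $1\le\alpha<\ck$, write $p\sim_{F,\alpha}q$ if $p$ and $q$ have the same domain, $\min(p,\omega\alpha)=\min(q,\omega\alpha)$, and they give tag $\infty$ to the same strings $\sigma$ with $\sigma(0)\in F$. Write $p\sim_Fq$ if this holds for all such $\alpha$. The next lemma is Steel's retagging lemma.

\begin{lemma}\label{lem:retag}
\leavevmode
\begin{enumerate}
\item If $p\sim_{F,\alpha}q$, $p'\supseteq p$ and $1\le\beta<\alpha$, then $p'\sim_{F,\beta}q'$ for some $q'\supseteq q$.
\item If $B$ is $\mathbf\Pi^0_\alpha$ and $p\sim_{F,\alpha+1}q$, then $p$ forces $Z_F\in B$ if and only if $q$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A new string $\sigma$ keeps its $p'$-tag if that tag is below $\omega\beta$, or if $|\sigma|=1$, or if the tag is $\infty$ and $\sigma(0)\in F$. Otherwise give it the tag $\omega\beta+k$, where $k$ is the largest value of $|\tau|-|\sigma|$ over $\tau\succeq\sigma$ with $p'(\tau)\ge\omega\beta$. These replacement tags decrease along branches, lie in $[\omega\beta,\omega\alpha)$, and do not exceed the $p'$-tags. An old string has either the same tag in $p$ and $q$ or a tag at least $\omega\alpha$ in both. So $q'$ is a condition, and $p'\sim_{F,\beta}q'$.

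(2) Suppose that $p$ does not force $Z_F\in B$. If $\alpha=1$, some $p'\supseteq p$ tags all the strings needed to determine an initial segment of $Z_F$ with no extension in $B$. If $\alpha>1$, some $p'\supseteq p$ forces $Z_F$ into a $\mathbf\Pi^0_\beta$ set disjoint from $B$, with $\beta<\alpha$. Take $q'\supseteq q$ with $p'\sim_{F,\alpha}q'$. Then $q'$ does the same, directly in the first case and by induction in the second. So $q$ does not force $Z_F\in B$.
\end{proof}

In particular, if $\Phi$ is total and $\Delta^1_1$, conditions $q\sim_Fr$ force the same values for $\Phi(Z_F)$.

\begin{lemma}\label{lem:steel}
\leavevmode
\begin{enumerate}
\item $S^i$ has a path in $\HYP(Z_F)$ exactly when $i\in F$. The set $D=\{i:f_i(1)\text{ is even}\}$ lies in no $\HYP(Z_F)$.
\item If $n\le m$ and $Y\in\HYP(Z_m)$, then some $Q\in\HYP(Z_n)$ computes every $Y$-computable member of $\HYP(Z_n)$.
\end{enumerate}
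\end{lemma}
\begin{proof}
(1) Let $i\notin F$, and let $p$ be a condition tagging $\langle i\rangle$. Let $\sigma$ be the longest string beginning with $i$ which $p$ tags $\infty$. Choose an even $k$ with $\sigma k,\sigma(k+1)\notin\dom p$, and a nonstandard $w$. Extend $p$ to $q$ by tagging these two strings $\infty,w$, and to $r$ by tagging them $w,\infty$. Then $q\sim_Fr$, but they disagree about $f_i$. So no condition forces $f_i=\Phi(Z_F)$ for a total $\Delta^1_1$ function $\Phi$, and $f_i\notin\HYP(Z_F)$. For $D$, argue in the same way with $i$ so large that $\sigma=\langle i\rangle$.

(2) Write $Y=\Phi(Z_m)$. Choose $\alpha$ so that $\sim_{m,\alpha}$ preserves the forcing of all statements $\varphi_e^{\Phi(Z_m)}(k)=j$. Let $Q$ be the join of the forcing relation for these statements with
\[C=\{q:q\sim_{n,\alpha+1}h\res\dom q\}.\]
Then $Q\in\HYP(Z_n)$. Suppose that $U=\varphi_e^Y=\Psi(Z_n)$ with $\Psi$ total and $\Delta^1_1$, and let $p\subset h$ force $\varphi_e^{\Phi(Z_m)}=\Psi(Z_n)$. To compute $U(k)$ from $Q$, search for $q\supseteq p$ in $C$ which forces a value $j$ for $\varphi_e^{\Phi(Z_m)}(k)$. A finite part of $h$ does so, and it remains to show that $j=U(k)$.

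Take $r\subset h$ forcing the true value, with $\dom r\supseteq\dom q$. By Lemma \ref{lem:retag}(1) we may enlarge $q$ so that $q\sim_{n,\alpha}r$. Choose nonstandard $w_1>w_2>\dots>w_l$ in $W$, above all tags from $W$ used by $q$ or $r$, where $l$ bounds the lengths of their strings. Put
\[q^*(\sigma)=\begin{cases}w_{|\sigma|}&\text{if }r(\sigma)=\infty\ne q(\sigma),\\ \max(q(\sigma),r(\sigma))&\text{otherwise,}\end{cases}\]
and define $r^*$ symmetrically. These are conditions extending $p$. Tags below $\omega\alpha$ and tags $\infty$ are as before, so $q^*\sim_{m,\alpha}q$ and $r^*\sim_{m,\alpha}r$. Hence $q^*$ and $r^*$ force $\Psi(Z_n)(k)$ to be $j$ and $U(k)$, respectively. They differ only at strings with $\sigma(0)\ge n$ where one has $\infty$ and the other a nonstandard tag. So $q^*\sim_nr^*$, and $j=U(k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
(1) By \cite{ADMSW}, an $\omega$-model $M$ of $\CDPB$ is a hyperarithmetic ideal, and for each $Z\in M$ it contains a real $G$ lying in no meager $\Delta^1_1(Z)$ set. Suppose that $Z$ witnesses the basis property. Lemmas \ref{lem:submodel} and \ref{lem:type} give $\omega_1^{Z\oplus G}=\omega_1^Z$, so $G$ is generic over $Z$. Relativize the forcing above to $Z$. It is a $Z$-computable partial order, so $Z\oplus G$ computes a tagging which is generic over $Z$. The resulting tree $S^0$ has a path in $M$, but none in $\HYP(S\oplus Z)$ by Lemma \ref{lem:steel}(1). This is a contradiction.

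(2) Fix a finite fragment of ZFC large enough for the arguments above. The indices of computable linear orders on $\omega$ which are well-ordered in some countable $\omega$-model of this fragment form a $\Sigma^1_1$ set. It contains all indices of well-orders, so it contains an index of an ill-founded order $V$. Let $\mathcal N$ be a corresponding model, and let $I$ be the true well-founded part of $V$.

Carry out the construction of $h$ inside $\mathcal N$, and let $M_F$ be $\HYP(Z_F)$ as computed there. Each $M_F$ is an $\omega$-model of $\AC$, hence a hyperarithmetic ideal. So is the directed union $M=\bigcup\{M_F:F\cap I=\emptyset\}$, and $V$ is a pseudo-ordinal of $M$. By Lemma \ref{lem:steel}(1) in $\mathcal N$, the tree $S^i$ has a path in $M$ exactly when $i\notin I$. Thus $I$ is $\Pi^1_1$ in $M$.

Suppose that $I=\{a:\exists U\in M\ \psi(a,U)\}$, with $\psi$ arithmetic in parameters from $M$. For $b\in V$, let $J_b$ be the set of $a$ having a witness in some $M_F$ with $F\cap(V\res b)=\emptyset$. The set $\{b:J_b\subseteq V\res b\}$ belongs to $\mathcal N$. It includes $V\setminus I$, since $J_b\subseteq I$ for $b\notin I$. Its least element $b$ therefore lies in $I$. But then $I\subseteq J_b\subseteq V\res b$, which is absurd. So $I$ is not $\Sigma^1_1$ in $M$, and $\{\{a\}:a\in I\}$ satisfies $(\Delta)$ but not (D).

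(3) Let $M=\bigcup_n\HYP(Z_n)$. As $M\subseteq\HYP(h)$, we have $\HYP\sqsubseteq M$, and $f_i$ is the only path through $S^i$ in $M$. So $A=\{\{i\}:i\in D\}$ is $\Delta^1_1$ in $M$ and satisfies (D). Suppose that $T\in\HYP(Z_n)$ is a completely determined code for $A$.

Let $f\in M$ be the evaluation map for some $\{i\}$, and let $f^\sigma$ be the induced map on $T_\sigma$. Take $Q$ from Lemma \ref{lem:steel}(2) for $Y=f\oplus T$. The set of $\sigma\in T$ with $f^\sigma\not\le_TQ$ lies in $M$. If it is nonempty, it has a member $\sigma$ with no child in it, since $T$ has no path in $M$. For each child $\tau$ of $\sigma$, the map $f^\tau$ is the unique $Q$-computable evaluation map for $\{i\}$ in $T_\tau$. So $f^\sigma$ is arithmetic in $Q\oplus T$ and lies in $\HYP(Z_n)$. It is also $Y$-computable, so $f^\sigma\le_TQ$, a contradiction.

Thus every $\{i\}$ has its evaluation map in $\HYP(Z_n)$. By $\AC$ there, $D\in\HYP(Z_n)$, contrary to Lemma \ref{lem:steel}(1).
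\end{proof}

\end{document}
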